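# Which matrix product states are integrable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An initial state of an integrable spin chain is called integrable when all local charges that are odd under reflection annihilate it. Piroli, Pozsgay and Vernier, who introduced this notion, obtained integrable matrix product states (MPSs) by applying fused transfer matrices to two-site product states. They asked whether there are any others. We prove that there are none in the spin-1/2 XXX, XXZ and XYZ chains, away from roots of unity. An irreducible integrable MPS of bond dimension $D$ is a single state of this form, and the dimensions of its auxiliary spaces multiply to $D$. We also answer a second question of theirs: in the XXX and XXZ chains, annihilation by the odd charges forces two-site shift invariance for every state in every finite volume. In the XXZ chain both statements fail at roots of unity.

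## 1. Introduction

Exact results for quantum quenches are available only for special initial states. Following the boundary field theory of Ghoshal and Zamolodchikov [1], Piroli, Pozsgay and Vernier [2] singled out the states annihilated by all odd local charges. For the spin-1/2 XXZ chain they showed that this class contains

$$
t^{(d_1)}(u_1)\cdots t^{(d_m)}(u_m)\,|\psi_0\rangle^{\otimes L/2}. \tag{1}
$$

Here $|\psi_0\rangle$ is any two-site vector, and $t^{(d)}$ is the transfer matrix with a $(d+1)$-dimensional auxiliary space. They left two questions open. Does (1) exhaust the integrable MPSs of finite bond dimension? Does annihilation by the odd charges imply invariance under the shift by two sites?

Later work connected the first question with the reflection equation. Ref. [3] attaches an operator-valued $K$-matrix to an integrable MPS under additional hypotheses, such as complete reducibility of the MPS dressed by a transfer matrix. The intertwining relation found there, now called the $KT$-relation, is the starting point of the overlap formulas of [4, 5]. Particular MPSs were related to product states through twisted Yangians in [6, 7]. It was argued in [8] that transfer matrices generate all integrable states of a twisted chain of fixed length, without control of the bond dimension.

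On the algebraic side, Molev [9] realized the finite-dimensional irreducible representations of the twisted Yangians $Y^\pm(2)$ as tensor products. This covers the XXX $K$-matrices whose leading term at infinity is invertible. Ito and Terwilliger [10] did the same for the augmented tridiagonal algebra and for tridiagonal pairs, which are relevant to the XXZ chain. Both results extend the bulk theory of Tarasov and of Chari and Pressley [11]. We know of no elliptic counterpart.

Here we answer the first question for the XXX, XXZ and XYZ chains, and the second for the XXX and XXZ chains. We assume no symmetry or reality of the MPS, and neither the existence nor the invertibility of a $K$-matrix. The central observation is that an irreducible $K$-matrix of bond dimension $D>1$ has rank smaller than $D$ at some rapidity. This allows an induction on $D$ that uses no highest weights, and so it works in the elliptic case too.

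Section 2 fixes the setting and states the results, and Sec. 3 treats shift invariance. In Sec. 4 we construct the $K$-matrix of an integrable MPS. The $K$-matrices are classified in Sec. 5 and the states in Sec. 6. We conclude in Sec. 7. Three appendices contain technical parts of the proofs.

## 2. General setting

### 2.1. The models

Let $V=\mathbb C^2$, with Pauli matrices $\sigma^1,\sigma^2,\sigma^3$ and $\sigma^0=1$. The XXX, XXZ and XYZ chains correspond respectively to

$$
(\theta_0,\theta_1,\theta_2,\theta_3)(u)=(u,1,1,1),\quad(\sinh\eta u,1,1,\cosh\eta u),\quad(\vartheta_1,\vartheta_4,\vartheta_3,\vartheta_2)(\eta u), \tag{2}
$$

where $\vartheta_j$ are the Jacobi theta functions. Put $[u]=\theta_0(u)/\theta_0(1)$. Let $\Lambda$ be the set of zeros of $\theta_0$, and write $a\equiv b$ if $a-b\in\Lambda$. Except in Sec. 3.2 we assume

$$
\Lambda\cap\mathbb Z=\{0\}. \tag{3}
$$

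For XXZ this says that $q=e^\eta$ is not a root of unity. For XYZ it says that $\eta$ is not a torsion point.

Baxter's $R$-matrix [12], multiplied by the permutation $P$, is

$$
\check R(u)=\frac P2\sum_{\mu=0}^3\frac{\theta_\mu(u+\frac12)}{\theta_\mu(\frac12)}\,\sigma^\mu\otimes\sigma^\mu . \tag{4}
$$

It satisfies the Yang–Baxter equation and commutes with each $\sigma^\mu\otimes\sigma^\mu$. Set $\cup=|12\rangle-|21\rangle$ and $\cap=\langle21|-\langle12|$, so that $\cap_{12}\cup_{23}=\cap_{23}\cup_{12}=1$. Regularity, unitarity and crossing read

$$
\check R(0)=1,\qquad \check R(-1)=-\cup\cap,\qquad \check R(u)\check R(-u)=[1+u][1-u], \tag{5}
$$

$$
\check R_{23}(u)\cup_{12}=-\check R_{12}(-1-u)\cup_{23},\qquad \cap_{12}\check R_{23}(u)=-\cap_{23}\check R_{12}(-1-u). \tag{6}
$$

Call $h$ a *half-period* if $2h\in\Lambda$, including $h=0$. Exactly one $\theta_\mu$ vanishes at $h$, and we put $\sigma_h=\sigma^\mu$. Then

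$$
\check R(u+2h)=\frac{\theta_0(u+\frac12+2h)}{\theta_0(u+\frac12)}\,(\sigma_h\otimes1)\,\check R(u)\,(1\otimes\sigma_h). \tag{7}
$$

We also need the expansion

$$
\check R(2u)=\kappa\sum_\mu\theta_\mu(u+1)\,\varphi_\mu(u)\,\sigma^\mu\otimes\sigma^\mu,\qquad \varphi_\mu=\prod_{\nu\ne\mu}\theta_\nu, \tag{8}
$$

with a constant $\kappa\neq0$. It is elementary for XXX and XXZ. For XYZ, the $\mu$-th coefficients on the two sides are theta functions of order four with equal multipliers. By (5) and (7) both vanish at the three zeros of $\varphi_\mu$, so they are proportional. Evaluation at $u=-\frac12$ shows that $\kappa$ does not depend on $\mu$.

Eq. (8) gives the *spanning property*: if $[w][w+2]\ne0$, the four blocks of $\check R(w)$ with respect to the first factor span $\operatorname{End}V$.

### 2.2. Fusion

We recall the fusion procedure [13] in the form we need. Let $V(a)$ be a copy of $V$ with rapidity $a$. A line of rapidity $y$ crosses $V(a_1)\otimes\dots\otimes V(a_m)$ from right to left through

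$$\check R_{12}(a_1-y)\cdots\check R_{m,m+1}(a_m-y),$$

and from left to right through a multiple of the inverse. A *bulk morphism* is a linear map that commutes with this crossing up to a nonzero scalar function of $y$. The basic examples are

$$
\check R(a-b):V(a)\otimes V(b)\to V(b)\otimes V(a),\quad \cap:V(a)\otimes V(a+1)\to\mathbb C,\quad \cup:\mathbb C\to V(a+1)\otimes V(a). \tag{9}
$$

The first commutes with the crossing exactly. By (5) and (6), a line that crosses both legs of $\cap$ or $\cup$ can be removed from them at the cost of a factor $[a-y][a-y+2]$.

Suppose $\gamma-\alpha=d+1$ is a positive integer. The symmetric tensors $S_d$ in $V(\alpha+1)\otimes\dots\otimes V(\gamma-1)$ are the common kernel of the maps $\cap$, so the crossing preserves them. We denote this space by $S(\alpha,\gamma)$ and call $\{\alpha+1,\dots,\gamma-1\}$ its *string*. For $d\ge1$, applying $\cap$ to the last two factors and counting dimensions gives the exact sequence

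$$
0\to S(\alpha,\gamma+1)\to S(\alpha,\gamma)\otimes V(\gamma)\to S(\alpha,\gamma-1)\to0 . \tag{10}
$$

The fused Lax operators $\mathcal L_d:V\otimes S_d\to S_d\otimes V$ and $\bar{\mathcal L}_d:S_d\otimes V\to V\otimes S_d$ are

$$
\mathcal L_d(c)=\frac{\check R_{d,d+1}(c)\cdots\check R_{12}(c+d-1)}{[c+1]\cdots[c+d-1]},\qquad
\bar{\mathcal L}_d(c)=\frac{\check R_{12}(c)\cdots\check R_{d,d+1}(c+d-1)}{[c+1]\cdots[c+d-1]}, \tag{11}
$$

with $\mathcal L_0=\bar{\mathcal L}_0=1$. They are entire. Indeed, at $c=-1,\dots,1-d$ the numerators contain adjacent factors $\check R(-1)\check R(0)$, which kill symmetric tensors, and (7) handles the translates of these points. From (5),

$$
\mathcal L_d(c)\,\bar{\mathcal L}_d(1-d-c)=[c+d][1-c]\qquad(d\ge1). \tag{12}
$$

At $c=1$ the only singular factor in (11) is $\check R(1)$, with kernel $\mathbb C\cup$ and image $S_2$. Hence both operators have a kernel of dimension at most $d$ and an image inside $S_{d+1}$, so the image is all of $S_{d+1}$. The zeros in (12) are simple. It follows that both operators have rank $d+2$ at $c\equiv1$, have rank $d$ at $c\equiv-d$, and are invertible elsewhere.

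The transfer matrix $t^{(d)}(c)$ on $L$ sites is the trace over $S_d$ of $L$ copies of $\bar{\mathcal L}_d(c)$. All these operators commute. Write $t=t^{(1)}$, and let $\bar t$ be its spatial reflection. Then $t(0)=U$ is the shift, and (6) and (10) give

$$
\bar t(u)=(-1)^L\,t(-1-u),\qquad t(u)\,\bar t(-u)=\big([1+u][1-u]\big)^L+O(u^L). \tag{13}
$$

### 2.3. Integrable states and main results

Put $\tau(u)=t(u)/[1+u]^L$, and define the charges by $\log\big(U^{-1}\tau(u)\big)=\sum_{n\ge1}u^nQ_{n+1}$. As in [2], a state $\Psi$ on $L$ sites is *integrable* if

$$
Q_{2k+1}\Psi=0\qquad\text{for }3\le2k+1\le L. \tag{14}
$$

**Theorem 1.** *Assume (3), and let $\Psi$ be any state on $L\ge2$ sites.*

*(a) $\Psi$ is integrable if and only if $t(u)\Psi=U^2\,\bar t(u)\Psi$ for all $u$.*

*(b) In the XXX and XXZ chains, every integrable $\Psi$ satisfies $U^2\Psi=\Psi$.*

A *periodic MPS* is a trace of products of matrices that do not depend on $L$ and repeat with some period $p$, which we may take to be even. It is integrable if (14) holds for all large $L\in p\mathbb Z$.

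For $p=2$ such a state comes from a *tensor* $\psi:W\to V\otimes V\otimes W$, with components $\psi_{ij}\in\operatorname{End}W$:

$$
\Psi_L=\sum_{i_1,\dots,i_L}\operatorname{tr}\big(\psi_{i_{L-1}i_L}\cdots\psi_{i_1i_2}\big)\,|i_1\dots i_L\rangle . \tag{15}
$$

The tensor is *irreducible* if it is nonzero and its components have no common nontrivial invariant subspace. Any tensor can be made block triangular, with irreducible or zero diagonal blocks. Its state is the sum of the states of these blocks.

By the density theorem, for finitely many non-similar irreducible tensors on spaces $W_j$, the words longer than any given length span $\bigoplus_j\operatorname{End}W_j$. So the states $\Psi_L$ for large $L$ determine the irreducible blocks up to similarity.

**Theorem 2.** *Assume (3).*

*(a) An irreducible tensor of bond dimension $D$ with an integrable state is similar to the tensor of a state (1), with $m\ge0$ and $D=\prod_j(d_j+1)$.*

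*(b) A periodic MPS, of any period and bond dimension, is integrable if and only if for large $L$ it is a finite linear combination of states (1), with coefficients and parameters independent of $L$.*

## 3. Two-site shift invariance

### 3.1. Proof of Theorem 1

Condition (14) is equivalent to $\tau(u)\tau(-u)\Psi=U^2\Psi+O(u^L)$. By (13), this is equivalent to

$$
F(u):=t(u)\Psi-U^2\,\bar t(u)\Psi=O(u^L). \tag{16}
$$

We show that (16) forces $F=0$.

*XXX.* Here $F$ is a polynomial of degree at most $L$, and both $t$ and $\bar t$ begin with $2u^L+Lu^{L-1}$. The coefficient of $u^{L-1}$ gives $U^2\Psi=\Psi$. The coefficient of $u^L$ then vanishes as well.

*XXZ.* Here $q^{Lu}F$ is a polynomial of degree at most $L$ in $q^{2u}$. Thus $F=[u]^L\Phi$ for a constant vector $\Phi$. Let $N_i$ count the spins in the state $|i\rangle$. As $q^{\pm u}\to\infty$, both $t(u)/[u]^L$ and $\bar t(u)/[u]^L$ tend to $q^{\pm N_1}+q^{\pm N_2}$. The two limits give

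$$
\Phi=(1-U^2)(q^{N_1}+q^{N_2})\Psi,\qquad \Phi=q^{-L}(1-U^2)(q^{N_1}+q^{N_2})\Psi .
$$

Hence $\Phi=0$. By (3) the operator $q^{N_1}+q^{N_2}$ is invertible, so $U^2\Psi=\Psi$. Similar asymptotics are used in [14] to exclude transfer-matrix eigenvalues of the wrong parity.

*XYZ.* The components of $F$ have the multipliers of $\theta_0(u+\frac12)^L$. A nonzero component therefore has $L$ zeros modulo $\Lambda$, with sum $-L/2$. By (3) they cannot all lie at $0$. ∎

### 3.2. Roots of unity

Assumption (3) cannot be dropped. In the XXZ chain let $q$ have order $p\ge3$, and let $p$ divide $L$. Put $v(s)=|1\rangle+q^s|2\rangle$, and consider the spin helix $\Psi=v(1)\otimes\dots\otimes v(L)$ [15]. One checks Baxter's relation

$$
\check R(u)\;v(j-u)\otimes v(j+1)=[1+u]\;v(j)\otimes v(j+1-u).
$$

It makes the monodromy matrix, acting on $\Psi$, triangular in the auxiliary space. One diagonal entry gives $[1+u]^LU\Psi$. In the other, each site contributes $O(u)$, because $\check R(0)=1$.

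Thus $\tau(u)\Psi=U\Psi+O(u^L)$, and $\Psi$ satisfies (14). However, $U^2\Psi\ne\Psi$. So Theorems 1(b) and 2(b) fail at every such $q$.

## 4. Relation with the reflection equation

### 4.1. Boundary modules

Put $x_0=\theta_1(u)\theta_1(u+1)$, $x_1=\theta_0(u)\theta_0(u+1)$ and $x=x_1/x_0$. Among rational, trigonometric or elliptic functions, the rational functions of $x$ are those invariant under $\Lambda$ and under $u\to-1-u$.

A *module* is a finite-dimensional space $W$ with a function

$$
K(u)=\sum_\mu\varphi_\mu(u)\,\sigma^\mu\otimes B_\mu(u)\in\operatorname{End}(V\otimes W) \tag{17}
$$

subject to two conditions. First, the entries of the $B_\mu$ are homogeneous polynomials in $x_0,x_1$ of a common degree $n$. Second, the reflection equation holds:

$$
\check R(u-v)K(u)\check R(u+v)K(v)=K(v)\check R(u+v)K(u)\check R(u-v). \tag{18}
$$

Here and below, $K$ acts on $W$ and the copy of $V$ next to it. We call $K$ *reduced* if the entries of the $B_\mu$ have no common zero. A nonzero $K$ can be reduced by removing a scalar factor, and it then vanishes at most at half-periods.

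A *submodule* is a subspace invariant under all entries of $K(u)$. A nonzero module without nontrivial submodules is *simple*. A *morphism* is a linear map that intertwines two $K$-matrices up to a nonzero scalar function, and an *equivalence* is an invertible morphism.

The form (17) expresses crossing symmetry. For arbitrary functions $B_\mu$, Eq. (8) gives

$$
K^c(u):=\cap_{23}\check R_{12}(2u)K(-1-u)\cup_{23}=-2\kappa\prod_\nu\theta_\nu(u+1)\,\sum_\mu\varphi_\mu(u)\,\sigma^\mu\otimes B_\mu(-1-u). \tag{19}
$$

Sklyanin's dressing [16] preserves (18). It makes $V(a)\otimes W$ and $S(\alpha,\gamma)\otimes W$ into modules, with $K$-matrices

$$
\check R(u+a)\,K(u)\,\check R(u-a),\qquad K^S(u)=\bar{\mathcal L}_d(u+\alpha+1)\,K(u)\,\mathcal L_d(u-\gamma+1). \tag{20}
$$

Let us check, without using (18), that the form (17) is preserved. Apply the operation (19) to the first matrix in (20). By (6) and the Yang–Baxter equation, the result is

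$$
\cap_{34}\check R_{23}(u-a)\check R_{12}(2u)\check R_{23}(u+a)K(-1-u)\cup_{34}=\check R(u+a)K^c(u)\check R(u-a).
$$

So the new $B_\mu$ are invariant under $u\to-1-u$. At a pole, both $u$ and $-1-u$ would be half-periods, which (3) excludes. The required quasi-periodicity follows from (7). The same argument applies to $K^S$, which is a restriction of a repeated dressing divided by factors $[u-\zeta][u+\zeta+1]$.

Bulk morphisms induce morphisms of dressed modules. Eq. (18) says that

$$K(a):V(a)\otimes W\to V(-a)\otimes W$$

is a morphism too.

Simple modules satisfy

$$
K(u)K(-u)=\rho(u)\,1,\qquad K(h)\in\mathbb C\,\sigma_h\otimes1\quad\text{at half-periods }h, \tag{21}
$$

where $\rho$ is an even scalar function, possibly zero. To prove the first relation, set $v=-u$ in (18). The spanning property gives $XK(u)K(-u)=K(-u)K(u)X$ for all $X\in\operatorname{End}V$. Both products therefore equal $1\otimes\rho(u)$ with $\rho(u)\in\operatorname{End}W$. This operator commutes with the $K$-matrix of $V(u)\otimes W$, hence with $K$, and is scalar by Schur's lemma. For the second relation, (17) gives $K(h)=\sigma_h\otimes B$. By (7), Eq. (18) at $v=h$ says that $B$ commutes with $K$.

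By (12), dressing with $S(\alpha,\gamma)$ changes $\rho$ into

$$
\rho(u)\,[u-\alpha][u+\alpha][u-\gamma][u+\gamma]. \tag{22}
$$

Finally, the *tensor of a module* is $\psi=K(-\frac12)\cup$. By (6), the tensor of $V(a)\otimes W$ is $-A(a)$, where

$$
A(a)=\check R_{23}(a-\tfrac12)\,\check R_{12}(a-\tfrac12)\,(1\otimes\psi). \tag{23}
$$

This is the tensor of the state $t(a-\frac12)\Psi$. Iterating and restricting to $S_d$, we find that the tensor of $S(\alpha,\gamma)\otimes W$ is, up to sign, that of $t^{(d)}(\alpha+\frac12)\Psi$.

### 4.2. The $K$-matrix of an integrable state

**Proposition 1.** *Suppose the state of a tensor satisfies $t(u)\Psi_L=\bar t(u)\Psi_L$ for all large even $L$. Then each irreducible block $\psi$ is the tensor of a simple module.*

As in [3], we obtain $K$ as an intertwiner,

$$
K(u)\,A_{ij}(u)=A_{ij}(-u)\,K(u). \tag{24}
$$

The hypotheses of [3] are avoided by comparing the irreducible quotient of one tensor with the irreducible subspace of the other. This mechanism is familiar from the theory of $R$-matrices [17].

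*Step 1: uniqueness.* Let $A(a,b)$ be $\psi$ dressed by $V(a)\otimes V(b)$, and let $A^\pm$ denote either $A(\pm\frac12)$ or $A(\pm\frac12,\pm\frac12)$. We claim:

(i) If $Z\neq0$ is invariant under $A^+$, then $\sum_{ij}A^+_{ij}Z$ is the whole joint image of $A^+$, which is nonzero.

(ii) Every proper subspace $Z$ invariant under $A^-$ is annihilated by $A^-$.

Write $\psi=K_0\cup$ and $\tilde\psi=\cap K_0$. The entries of $K_0$, $\psi$ and $\tilde\psi$ span the same space of operators on $W$. For one line, (5) gives $A^+_{ij}=K_0J_{ij}$ and $A^-_{ij}=J_{ij}K_0$, where the $J_{ij}$ span $\operatorname{End}V$. For two lines it gives $A^+_{ij}=\psi\,\langle ij|$ and $A^-_{ij}=e_{ij}\otimes\tilde\psi$, where the $e_{ij}$ are a basis of $V\otimes V$.

For (i), let $Z_0\subset W$ be the span of the components of $Z$. The sum equals $K_0(V\otimes Z_0)$ or $\psi Z_0$, and it lies in $Z$. So $Z_0$ is invariant under $\psi$, and $Z_0=W$.

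For (ii), let $Z_0$ be the span of the components of $K_0Z$ or $\tilde\psi Z$. Then $Z$ contains $V\otimes Z_0$ or $V\otimes V\otimes Z_0$. Again $Z_0$ is invariant, and it vanishes because $Z$ is proper.

Now consider a nonzero intertwiner from $A^-$ to $A^+$. By (i) it kills the joint kernel of $A^-$, and by (ii) the quotient by this kernel is irreducible. Its image is therefore irreducible, and equals the joint image of $A^+$ by (i). By Schur's lemma such an intertwiner is unique up to scale. By semicontinuity, the same holds for intertwiners $A(u)\to A(-u)$ and $A(u,v)\to A(-u,-v)$ at generic $u,v$.

*Step 2: existence.* Let $\psi^{(r)}$ be the non-similar irreducible blocks, with states $\Psi^{(r)}$ and dressings $A^{(r)}$. Take distinct points $u_k\to-\frac12$. Choose orthonormal bases adapted to composition series of all the $A^{(r)}(\pm u_k)$. After passing to a subsequence, the block sizes are constant and the bases converge.

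By (i), all diagonal blocks of $A^{(r)}(-u_k)$ tend to zero except the first, which acts on an invariant subspace. By (ii), all diagonal blocks of $A^{(r)}(u_k)$ tend to zero except the last, which acts on a quotient. The states of these two exceptional blocks tend to $U\Psi^{(r)}=U^{-1}\Psi^{(r)}$. These limits are nonzero, and distinct for distinct $r$.

By the hypothesis and (13), the tensors $A^{(r)}(u_k)$ and the tensors $A^{(r)}(-u_k)$ have, taken over all $r$, the same irreducible blocks. Comparing limits shows that, for large $k$, the first block of $A^{(r)}(-u_k)$ is similar to the last block of $A^{(r)}(u_k)$. This gives a nonzero solution of (24) at $u_k$.

The maximal minors of the linear system (24) thus vanish identically. It therefore has a nonzero solution $K(u)$ whose entries are polynomials in its coefficients.

*Step 3: the form (17).* By (7), $\sigma_hK(u+2h)\sigma_h$ also solves (24). So does $K^c(u)$, since it is a product of intertwiners and its $\cup$ and $\cap$ contribute the same factor $([u-\frac12][u+\frac32])^2$ to the two sides. By uniqueness, both are proportional to $K(u)$.

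By (19), the ratios of the entries of the $B_\mu$ are then rational functions of $x$. Clearing denominators puts $K$ in reduced form. Now $K(-\frac12)\neq0$, and both $K(-\frac12)$ and $K_0$ solve (24) at $u=-\frac12$. After rescaling, $K(-\frac12)=K_0$.

*Step 4: the reflection equation.* Both sides of (18) intertwine $A(u,v)$ with $A(-u,-v)$, so they are proportional.

We first locate the curves along which either side vanishes. Scalar factors in $K$ do not affect the ratio of the two sides, so for this purpose we may assume that $K$ vanishes nowhere. Exclude the lines

$$u-v\equiv\pm1,\qquad u+v\equiv0,\,-2 .$$

Elsewhere, the spanning property shows that one side vanishes only if all products of an entry of $K(u)$ with an entry of $K(v)$, in one order, vanish. On a curve, at least one of the two variables is generic. At a generic point, as at $-\frac12$, the entries of $K$ have no common kernel and their images span $W$. The other $K$ would then have to vanish, which is impossible.

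The ratio $c(u,v)$ of the two sides is therefore a nonzero meromorphic function, with divisor supported on the excluded lines. Unitarity gives $c(u,v)c(v,u)=1$, which rules out the lines $u+v\equiv0,-2$.

As functions of $u$, both sides have the form (17) with the same degree. So $c$ is rational in $x(u)$, and is invariant under $u\to-1-u$. This map exchanges the two families of lines, so $c$ has no zeros or poles at all. It is thus independent of $u$, and $u=v$ gives $c=1$.

The module is simple because $\psi$ is irreducible. ∎

## 5. Classifying integrable boundaries

We call a module *standard* if it has the form

$$S(\alpha_1,\gamma_1)\otimes\dots\otimes S(\alpha_m,\gamma_m)\otimes k,$$

where $k$ is a one-dimensional module with a nonzero reduced $K$-matrix $k(u)$.

**Theorem 3.** *Under (3), every simple module with $K\ne0$ is equivalent to a standard module.*

We first show that every such module occurs in a repeated dressing of some $k$. We then show that all composition factors of these dressings are standard.

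### 5.1. Lowering the bond dimension

**Lemma 1.** *Let $W$ be simple, with $K$ reduced and $D=\dim W>1$. Then $0<\operatorname{rank}K(b)<D$ for some $b$.*

*Proof.* We may assume that the generic rank of $K$ is at least $D$. There is then a meromorphic function $r$ such that

$$
\det K(u)_{I,J}=(-1)^{\sum I+\sum J}\;r(u)\,\det K(-u)_{J^c,I^c} \tag{25}
$$

for all $D$-element sets $I,J$ of rows and columns. If $\rho\ne0$, this is Jacobi's identity for complementary minors, with $r=\det K/\rho^D$. If $\rho=0$, then $K(u)$ and $K(-u)$ generically have rank $D$, and the image of each is the kernel of the other. In that case (25) is the duality between the Plücker coordinates of a subspace and of its annihilator.

We have $r(u)r(-u)=1$, and the divisor of $r$ is $\Lambda$-periodic. A zero $b$ of $r$ is therefore not a half-period, so $K(b)\ne0$. By (25), all $D\times D$ minors of $K(b)$ vanish. It remains to find a zero.

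Consider the XYZ chain. If $n=0$, then (21) at the four half-periods makes every $B_\mu$ a scalar, contradicting $D>1$. So $n\ge1$. Under a period, $K$ is conjugated by a Pauli matrix and multiplied by the multiplier of $\varphi_0x_0^n$. Since $\varphi_0$ is even, $r$ has the multipliers of

$$
\left(\frac{x_0(u)}{x_0(-u)}\right)^{nD}=\left(\frac{\theta_1(u+1)}{\theta_1(u-1)}\right)^{nD}.
$$

By Abel's theorem, the sum of the zeros of $r$ minus the sum of its poles is $-2nD$ modulo $\Lambda$. This is nonzero by (3). So $r$ has a zero or a pole, and hence a zero.

The XXX and XXZ chains are treated in Appendix A. ∎

### 5.2. Relations between composition factors

Let $\langle W\rangle$ be the sum of the composition factors of $W$, in the free abelian group on equivalence classes of simple modules. Define

$$T_a\langle W\rangle=\langle V(a)\otimes W\rangle .$$

By (7), $T_a$ depends only on $a$ modulo $\Lambda$.

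The $T_a$ commute. For generic $a,b$ this holds because $\check R(a-b)$ is invertible. It extends to all $a,b$ because the traces of products of entries of $K$ are continuous in $a,b$ and determine the composition factors. The same argument with the morphism $K(a)$ shows that $T_a\langle W\rangle=T_{-a}\langle W\rangle$ for simple $W$ with $\rho\ne0$.

Let $T(\alpha,\gamma)$ denote dressing by $S(\alpha,\gamma)$, with $T(\alpha,\alpha+1)=1$ and $T(\alpha,\alpha)=0$. From (10),

$$
T_\gamma\,T(\alpha,\gamma)=T(\alpha,\gamma+1)+T(\alpha,\gamma-1). \tag{26}
$$

Thus $T(\alpha,\gamma)$ is the tridiagonal determinant with diagonal entries $T_{\alpha+1},\dots,T_{\gamma-1}$ and off-diagonal entries $1$. In a dressing of a simple module with $\rho\ne0$, we can therefore *reflect* any string, $(\alpha,\gamma)\to(-\gamma,-\alpha)$, without changing the composition factors.

Suppose a sequence satisfies $T_\xi X_\xi=X_{\xi+1}+X_{\xi-1}$ for all $\xi$ in the string of $S(\alpha,\gamma)$. For $\zeta$ in this string we then have the Plücker relation

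$$
T(\alpha,\gamma)\,X_\zeta=T(\alpha,\zeta)\,X_\gamma+T(\zeta,\gamma)\,X_\alpha . \tag{27}
$$

Both sides obey the same recursion in $\gamma$, and they agree at $\gamma=\zeta$. They also agree at $\gamma=\zeta+1$, because the Wronskian $T(\alpha,\xi+1)X_\xi-T(\alpha,\xi)X_{\xi+1}$ is constant and equals $X_\alpha$.

### 5.3. Dressings that stay simple

**Lemma 2.** *Let $W$ be simple, and suppose that $\rho$ has no zero on the string of $S(\alpha,\gamma)$. Then $S(\alpha,\gamma)\otimes W$ is simple.*

*Proof.* We use induction on $d=\gamma-\alpha-1$, the case $d=0$ being trivial. Put $\beta=\gamma-1$, and suppose first that

$$
[2\beta]\,[2\beta+2]\,[2\beta-d]\ne0 . \tag{28}
$$

Let $c=2\beta-d+1$. We use the two maps

$$
\pi=\mathcal L_{d-1}(1):\ V(\beta)\otimes S(\alpha,\beta)\to S(\alpha,\gamma),
$$

$$
f=\bar{\mathcal L}_{d-1}(c)\,K(\beta):\ S(\alpha,\gamma)\otimes W\to V(-\beta)\otimes S(\alpha,\beta)\otimes W,
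$$

where $f$ starts with the inclusion $S(\alpha,\gamma)\subset S(\alpha,\beta)\otimes V(\beta)$. By Sec. 2.2, $\pi$ is a surjective bulk morphism. The map $f$ is a morphism, and it is injective by (12), (28) and $\rho(\beta)\ne0$.

Since $\check R(0)=1$, we have $\mathcal L_d(0)\propto\pi\otimes1$. Moving $\pi$ through $\bar{\mathcal L}_d(c)$ with the Yang–Baxter equation gives

$$
K^S(\beta)\,(v\otimes s)\ \propto\ (1\otimes\pi)\,\check R_{12}(2\beta)\,\big(v\otimes f(s)\big). \tag{29}
$$

The constant is finite and nonzero because $[2\beta]\ne0$.

Let $Z$ be a nonzero submodule. Let $Z_1\subset S(\alpha,\beta)\otimes W$ be the span of the components of $f(Z)$ with respect to $V(-\beta)$. It is nonzero. It is also a submodule, being the image of $V(-\beta-1)\otimes f(Z)$ under $\cap$. By induction, $Z_1$ is the whole space.

Eq. (29) and the spanning property give $Z\supset\pi(V\otimes Z_1)$. Hence $Z$ is the whole module.

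If (28) fails, we reflect the string, which replaces $\beta$ by $d-1-\beta$. The hypothesis is unchanged because $\rho$ is even. Condition (28) can fail for both strings only if $2d-2$ is a sum of two numbers from $\{0,-2,d\}$. This leaves two cases: $d=1$ with $\beta=h$, and $d=2$ with $\beta=h+1$, where $h$ is a half-period. They are treated in Appendix B. ∎

### 5.4. Decomposition of standard modules

**Lemma 3.** *A standard module $M$ is either simple, or $\langle M\rangle=\langle M_1\rangle+\langle M_2\rangle$ with $M_1,M_2$ standard. Consequently, every composition factor of $M$ is equivalent to a standard module.*

*Proof.* We first show that $V(\zeta)\otimes k$ is reducible if $\rho_k(\zeta)=0$. If $\zeta$ is not a half-period, then $k(\pm\zeta)\ne0$ and their product vanishes. So $k(\zeta)$ is a nonzero singular morphism. If $\zeta=h$ is a half-period, then $k(h)=0$ by (21). By (7) and (18), $\sigma_hk'(h)$ then commutes with the $K$-matrix of $V(h)\otimes k$. It is not a scalar, because $k$ is reduced.

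Put $k_\zeta=k$. We claim that there are one-dimensional modules $k_\xi$, for $\xi\in\zeta+\mathbb Z$, with exact sequences

$$
0\to k_{\xi-1}\to V(\xi)\otimes k_\xi\to k_{\xi+1}\to0 . \tag{30}
$$

We have just found this sequence for $\xi=\zeta$. Given it for $\xi$, composition with $\cap$ yields a surjection $V(\xi-1)\otimes k_{\xi-1}\to k_\xi$. Composition with $\cup$ yields an injection $k_\xi\to V(\xi+1)\otimes k_{\xi+1}$. These give the sequences for $\xi\mp1$. No $k_\xi$ has a zero $K$-matrix, since (30) would pass this property to its neighbours and so to $k$.

We now use induction on the number of strings. Since the $T_a$ commute, we may write $M=S(\alpha,\gamma)\otimes M'$ with a shortest nonempty string in front. If $M'$ is not simple, its class splits by induction, and so does that of $M$. If $M'$ is simple and its $\rho$ has no zero on this string, then $M$ is simple by Lemma 2.

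Otherwise the string contains a zero $\zeta$ of the function $\rho$ of $M'$. By (22) there are two cases.

If $\rho_k(\zeta)=0$, apply (27) with $X_\xi=\langle k_\xi\rangle$. This splits $\langle M\rangle$ into two standard classes.

If $\rho_k(\zeta)\ne0$, then $\zeta\equiv\pm\alpha_j$ or $\zeta\equiv\pm\gamma_j$ for another string. After reflecting one or both strings if necessary, and shifting by a period, we have $\zeta=\gamma_j$. The first string is shortest, so $\alpha-\alpha_j$ is a positive integer. Now (27) with $X_\xi=T(\alpha_j,\xi)$ gives

$$
T(\alpha,\gamma)\,T(\alpha_j,\zeta)=T(\alpha,\zeta)\,T(\alpha_j,\gamma)+T(\zeta,\gamma)\,T(\alpha_j,\alpha).
$$

This again splits $\langle M\rangle$ into two standard classes.

The last assertion follows by induction on the dimension. ∎

*Proof of Theorem 3.* We use induction on $D=\dim W$, the case $D=1$ being trivial. Take $K$ reduced and $b$ as in Lemma 1. The image $W'$ of $K(b)$ is a nonzero submodule of $V(-b)\otimes W$, of dimension less than $D$. Composition with $\cap$ gives a nonzero, and hence surjective, morphism

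$$V(-b-1)\otimes W'\to W .$$

So $W$ is a composition factor of $V(-b-1)\otimes W''$ for some composition factor $W''$ of $W'$. The $K$-matrix of $W''$ is nonzero, since that of $W$ is. By induction $W''$ is equivalent to a standard module, and Lemma 3 completes the proof. ∎

## 6. Classifying integrable matrix product states

### 6.1. Proof of Theorem 2

We first check that a standard module has $K(-\frac12)\ne0$. This holds for $k$, which is reduced. A dressing replaces $K_0=K(-\frac12)$ by

$$\bar{\mathcal L}_d(c)\,K_0\,\mathcal L_d(-c-d),\qquad c=\alpha+\tfrac12 .$$

By Sec. 2.2, both Lax operators are nonzero and at most one is singular.

Suppose that $\bar{\mathcal L}_d$ is the invertible one. Let $V'\subset V$ be the smallest subspace with $\operatorname{Im}\mathcal L_d\subset S_d\otimes V'$. It is nonzero and invariant under all Pauli matrices, so $V'=V$. Hence $K_0\ne0$ implies $K_0\mathcal L_d\ne0$. The other case follows by transposition.

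Now take a tensor with an integrable state. This state is two-site invariant, so Theorem 1(a) gives $t(u)\Psi_L=\bar t(u)\Psi_L$. By Proposition 1 and Theorem 3, each irreducible block is the tensor of a module equivalent to a standard one.

Both $K$-matrices are nonzero at $-\frac12$. The scalar function relating them is therefore finite and nonzero there, and its value can be absorbed into $|\psi_0\rangle=k(-\frac12)\cup$. By the remark after (23), the block is similar to the tensor of (1), with $u_j=\alpha_j+\frac12$. This proves (a), and the "only if" part of (b) for $p=2$.

For a general even period $p$, place the $p/2$ two-site tensors of a unit cell in a cyclic block matrix $\hat\psi$. Its state is $\sum_{j=0}^{p/2-1}U^{2j}\Psi_L$ when $p$ divides $L$, and zero otherwise. It is integrable, so it is a sum of states (1). In the XXX and XXZ chains it equals $\frac p2\Psi_L$ by Theorem 1(b), which proves the claim. The XYZ chain is treated in Appendix C.

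Conversely, every two-site product state satisfies $t(u)\Psi=\bar t(u)\Psi$. This is shown in [2] for XXX and XXZ, and in [14] for XYZ. The transfer matrices commute, so all states (1) and their linear combinations are integrable. ∎

### 6.2. Consequences

Up to similarity, irreducible tensors of bond dimension $D$ depend on $3D^2+1$ complex parameters. By Theorem 2, the integrable ones lie in finitely many families, one for each factorization of $D$. Each family has at most $4+\log_2D$ parameters. If $D$ is prime, the state is a single transfer matrix applied to a product state.

The theorem also reduces all overlap problems to the case $D=1$. Let $\langle\lambda|$ be a common eigenvector of the transfer matrices, with eigenvalues $t^{(d)}(u|\lambda)$. For every irreducible integrable MPS,

$$
\langle\lambda|\Psi\rangle=\prod_{j=1}^m t^{(d_j)}(u_j|\lambda)\;\;\langle\lambda|\psi_0^{\otimes L/2}\rangle .
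$$

In the XXZ chain the last factor is known in terms of Gaudin determinants [18]. So the overlap formula noted in [2] for the family (1) covers every integrable MPS.

## 7. Conclusions

Away from roots of unity, the construction of Piroli, Pozsgay and Vernier gives all integrable MPSs of the spin-1/2 XXX, XXZ and XYZ chains, and it gives each irreducible one with its exact bond dimension. In the XXX and XXZ chains, their two definitions of integrability, by odd charges and by the transfer matrix, agree for all states in every finite volume.

Several cases lie outside these results. We have not treated tensors that depend on $L$, or traces with an inserted boundary matrix. For the XYZ chain we proved two-site invariance only for periodic MPSs. At roots of unity the list of integrable MPSs is strictly longer, and we have not determined it. For higher spin, our method would require recovering a $K$-matrix with a two-dimensional auxiliary space from the charges of the fused chain.

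## Appendix A. Lemma 1 for the XXX and XXZ chains

In these chains $x_0=1$. Let $n$ be the largest degree in $x$ of the $B_\mu$, and put $\Theta=\theta_0\theta_3$.

Suppose $G(u)$ is an everywhere invertible $2\times2$ matrix. Then $\tilde K(u)=G(-u)^{-1}K(u)G(u)$ has the same rank and the same $\rho$ as $K$, so (25) applies to it. Suppose moreover that

$$
\tilde K_{21}(u)=\Theta(u)\,C(x), \tag{A.1}
$$

where $C$ is a polynomial of degree $n\ge1$ with an invertible leading coefficient.

Applying (25) to this corner gives $r(u)=\pm g(u)/g(-u)$, with $g(u)=\det C(x(u))$. The function $g$ has a finite nonempty set of zeros modulo $\Lambda$, and $g(-u)=g(u-1)$. By (3), some zero $b$ has $g(b-1)\ne0$. This $b$ is a zero of $r$ and is not a half-period, as required.

*XXZ.* Let $Y$ be the leading coefficient of $K$ as $q^u\to\infty$. The leading order of (18) says that $K(v)$ commutes with

$$
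1\otimes Y_{12},\qquad 1\otimes Y_{21},\qquad \operatorname{diag}(q^2,1)\otimes Y_{11},\qquad \operatorname{diag}(1,q^2)\otimes Y_{22}.
$$

So $Y_{12}$ and $Y_{21}$ are scalars. The kernels of $Y_{11}$ and $Y_{22}$ are submodules, so each of these operators is zero or invertible.

If $n=0$, it follows that $B_1$ and $B_2$ are scalars. So are $B_0$ and $B_3$, by (21), which contradicts $D>1$. Hence $n\ge1$.

If $B_1$ or $B_2$ has degree $n$, then $Y$ is off-diagonal. In that case (A.1) holds with $G=1$ or $G=\sigma^1$.

Otherwise $Y$ is diagonal, and its entries are proportional to the coefficients of $x^n$ in $B_0\pm B_3$. At least one of them is invertible. The choice

$$
G(u)=\begin{pmatrix}1&0\\-q^{\mp u}&1\end{pmatrix}\qquad\text{gives}\qquad \tilde K_{21}=2\Theta\,(B_3\pm B_0+iB_2).
$$

So (A.1) holds for one of the signs.

*XXX.* Here $K=1\otimes B_0+u\sum_{a=1}^3\sigma^a\otimes B_a$. The leading order of (18) at $u\to\infty$ shows that all entries of the leading coefficient $Y$ are scalars. Together with (21), this again excludes $n=0$.

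If one of $B_1,B_2,B_3$ has degree $n$, then $Y$ is nonzero and traceless. So (A.1) holds with a constant $G$.

Otherwise, up to a constant,

$$K=u^{2n}\left(1+\frac{n+X}{u}+O(u^{-2})\right),\qquad \operatorname{tr}X=0 .$$

Since $\rho$ is even, $r=\det K/\rho^D=1+2nD/u+O(u^{-2})$. This nonconstant rational function has a finite zero.

## Appendix B. The two exceptional strings in Lemma 2

*The case $d=1$, $\beta=h$.* Put $N(\varepsilon)=\sigma_hK(h+\varepsilon)$. By (21) and the hypothesis, $N(0)$ is a nonzero scalar. Let $Z\subset V(h)\otimes W$ be a submodule. By (7), the space $V\otimes Z$ is invariant under $\check R(\varepsilon)N(\varepsilon)\check R(\varepsilon)$.

The derivative at $\varepsilon=0$ is $2N(0)\check R'(0)+N'(0)$. Its second term acts trivially on the first copy of $V$. By (8), its first term contains each $\sigma^a\otimes\sigma^a$, $a=1,2,3$, with a nonzero coefficient.

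So $Z$ is invariant under all $\sigma^a\otimes1$, which means that $Z=V\otimes Z_0$. Then $V\otimes V\otimes Z_0$ is invariant under $\check R$, and hence under $K$. Therefore $Z_0$ is $0$ or $W$.

*The case $d=2$, $\beta=h+1$.* Here $[2\beta][2\beta+2]\ne0$. The proof in the main text applies once we show that $f=\check R(2h+1)K(h+1)$ is injective on $S_2\otimes W$.

Put $E(u)=K(u)\check R(2u+1)K(u+1)$. By (18) at $v=u+1$, it preserves $S_2\otimes W$. By (5) and (21),

$$
E(-1-u)\,E(u)=-[2u]\,[2u+2]\,\rho(u)\,\rho(u+1).
$$

By (7) and (21), $\check R(-2h-1)K(-h)$ is proportional to $(\sigma_h\otimes1)\check R(-1)$. So $E(-1-h)$ vanishes on $S_2\otimes W$, and $E(-1-u)/[2u]$ is regular on this space at $u=h$.

Since $\rho(h)\rho(h+1)\neq0$, its value there is a nonzero multiple of a left inverse of $E(h)=K(h)f$. Thus $f$ is injective.

## Appendix C. Longer unit cells in the XYZ chain

We first show that a standard module has $\operatorname{tr}_WK\not\equiv0$. The map

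$$X\mapsto\operatorname{tr}_{S_d}\big[\bar{\mathcal L}_d(u+\alpha+1)\,X\,\mathcal L_d(u-\gamma+1)\big]$$

on $\operatorname{End}V$ commutes with conjugation by Pauli matrices. It therefore multiplies $\sigma^\mu$ by a function $\chi_\mu(u)$. It suffices to prove that no $\chi_\mu$ vanishes identically.

Choose a half-period $h$ with $\sigma_h=\sigma^\mu$, and put $c=\alpha+1-h$. By (7), $\chi_\mu(h+\varepsilon)$ is a nonvanishing multiple of $\operatorname{tr}\big(M(\varepsilon)N(\varepsilon)\big)$, where

$$M(\varepsilon)=\bar{\mathcal L}_d(c+\varepsilon),\qquad N(\varepsilon)=\mathcal L_d(1-d-c+\varepsilon).$$

By (12), $M(\varepsilon)N(-\varepsilon)=\nu(\varepsilon)$ is a scalar with at most a simple zero at $0$. If $\nu(0)\ne0$, we are done. Otherwise the logarithmic derivatives of $\det M$ and $\det N$ give

$$
\frac{d}{d\varepsilon}\operatorname{tr}\big(M(\varepsilon)N(\varepsilon)\big)\Big|_{0}=\nu'(0)\,\big(\dim\ker M(0)-\dim\ker N(0)\big)=\pm2\nu'(0)\ne0 .
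$$

Now let $\psi$ be an irreducible block of the tensor $\hat\psi$ of Sec. 6.1, and suppose $g\psi g^{-1}=z\psi$ for a number $z$. By uniqueness in (24), $gK(u)g^{-1}$ is proportional to $K(u)$. The factor is an eigenvalue of conjugation by $g$, so it is constant, and it equals $z$ at $u=-\frac12$. Taking the trace over $W$ gives $z=1$.

The tensors $z\psi$ with $z^{p/2}=1$ are therefore pairwise non-similar. By the density theorem, for any $X\in\operatorname{End}W$ some combination of words equals $X$ on all of them. Averaging over $z$ keeps only the words whose length is divisible by $p/2$. So $\psi$ stays irreducible when $p/2$ copies are grouped into one $p$-site tensor.

Grouping $\hat\psi$ in the same way gives a direct sum, and one summand is the unit cell of the original MPS. By the Jordan–Hölder theorem, the irreducible blocks of that unit cell are among the grouped tensors $\psi$. Hence the original MPS is a sum of states (1).
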